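\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\R}{{\bf R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title{A short proof of the large deviation principle for pinned diffusion processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Inahama proved a large deviation principle on the geometric rough path space for small noise diffusions that are pinned at the terminal time and elliptic at the starting point. His proof rests on quasi-sure analysis. We deduce the theorem from the unpinned one by averaging the Cameron-Martin formula over a finite-dimensional family of translations. This one identity gives the lower estimate, the upper estimate and the existence of the rough path lift under the pinned measure. Malliavin calculus appears only in the definition of that measure.
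\end{abstract}

\section{Introduction}

Let $w$ be a $d$-dimensional Brownian motion, and consider the Stratonovich stochastic differential equation (SDE)
\begin{equation}\label{sde}
dy^\ve_t=\sigma(y^\ve_t)\circ\ve\,dw_t+b(\ve,y^\ve_t)\,dt,
\qquad y^\ve_0=a\in\R^n,
\end{equation}
with a small parameter $\ve\in(0,1]$. Ledoux, Qian and Zhang \cite{lqz} derived Freidlin-Wentzell's large deviation principle for such equations from two facts. The scaled Brownian rough path $\ve W$ satisfies Schilder's theorem, and the solution is a continuous function of $\ve W$.

What happens if we condition on $y^\ve_1=a'$? Since this event is null, Schilder's theorem does not apply directly. Inahama \cite{in1} proved that the expected large deviation principle nevertheless holds on the rough path space, provided that $\sigma(a)$ has rank $n$. His tools were capacities on the Wiener space and Watanabe's asymptotic theory of generalized Wiener functionals.

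The purpose of this paper is to prove the same theorem from standard rough path theory, the Cameron-Martin formula and a change of variables in $\R^n$. The idea is as follows. Choose a matrix $Q$ with $\sigma(a)Q={\rm Id}_n$. For $z\in\R^n$, add the constant velocity $Qz$ to the driving path during a short time interval $[0,\tau]$. This moves $y_\tau$ by about $\tau z$. The later increments of the driving path are untouched, so $y_1$ is the image of $y_\tau$ under a diffeomorphism that does not depend on $z$. Thus $z\mapsto y_1$ is a change of variables. When the Cameron-Martin formula is averaged over $z$, the condition $|y_1-a'|<\rho$ turns into a factor of order $\rho^n$, which is exactly the normalization of the delta function. What remains is an unpinned probability.

The paper is organized as follows. Section 2 states the theorems and discusses earlier work. Section 3 lists the facts we quote from rough path theory. Section 4 carries out the averaging. In Section 5 we lift the pinned measure to the rough path space, and in Section 6 we prove the large deviation estimates.

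\section{Setting and main result}

Let $(\cW,\cH,\PP)$ be the $d$-dimensional classical Wiener space over $[0,1]$. In \eqref{sde} we take $\sigma=[V_1,\dots,V_d]$ and $b=V_0$, where $V_1,\dots,V_d\in C_b^\infty(\R^n,\R^n)$ and $V_0\in C_b^\infty([0,1]\times\R^n,\R^n)$. For $h\in\cH$, let $\phi^0(h)$ solve
\[
d\phi_t=\sigma(\phi_t)\,dh_t+b(0,\phi_t)\,dt,\qquad \phi_0=a.
\]
Fix $a'\in\R^n$ and put $\cK^{a,a'}=\{h\in\cH\mid\phi^0(h)_1=a'\}$. The assumptions are those of \cite{in1}.

\medskip\noindent
{\bf (H0)} $\cK^{a,a'}\neq\emptyset$.

\noindent
{\bf (H1)} $V_1(a),\dots,V_d(a)$ span $\R^n$.

\noindent
{\bf (H2)} $p^\ve_1(a,a')>0$ for all $\ve\in(0,1]$.

\medskip\noindent
Here $p^\ve_1(a,\cdot)$ is the continuous density of $y^\ve_1$, which exists under {\bf (H1)}. We write $B(x,r)$ for an open ball in $\R^n$, $B_r=B(0,r)$, and $\vol$ for Lebesgue measure.

Under {\bf (H1)}, let $\theta^\ve$ be the finite Borel measure on $\cW$ that represents Watanabe's positive distribution $\delta_{a'}(y^\ve_1)$ (Sugita \cite{su}). We use this definition only through the formula
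\begin{equation}\label{theta}
\int_\cW G\,d\theta^\ve=\lim_{\rho\searrow0}\frac{\EE[\,G\,;\,|y^\ve_1-a'|<\rho\,]}{\vol(B_\rho)}
\end{equation}
for $G(w)=f(w_{t_1},\dots,w_{t_l})$ with $f\in C_b^\infty$. It holds because $x\mapsto\EE[G\,\delta_x(y^\ve_1)]$ is a continuous density of the measure $\EE[G\,;\,y^\ve_1\in dx]$; see \cite[Section V.9]{iw}. In particular, $\theta^\ve(\cW)=p^\ve_1(a,a')$.

Next we recall the rough path spaces. The lift $X=S_2(h)$ of $h\in\cH$ is given by $X^1_{s,t}=h_t-h_s$ and $X^2_{s,t}=\int_s^t(h_u-h_s)\otimes dh_u$. For a function $Y$ of $0\le s\le t\le1$, set
\[
\|Y\|_\gamma=\sup_{s<t}\frac{|Y_{s,t}|}{(t-s)^\gamma},\qquad
\|Y\|_{\al,m}=\Bigl(\iint_{s<t}\frac{|Y_{s,t}|^m}{(t-s)^{1+m\al}}\,ds\,dt\Bigr)^{1/m}.
\]
The H\"older and Besov geometric rough path spaces $G\Omega^H_\gamma(\R^d)$ and $G\Omega^B_{\al,4m}(\R^d)$ are the closures of the lifts of Lipschitz paths for the respective distances
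\[
\|X^1-Y^1\|_\gamma+\|X^2-Y^2\|_{2\gamma},\qquad
\|X^1-Y^1\|_{\al,4m}+\|X^2-Y^2\|_{2\al,2m}.
\]
The parameters satisfy $1/3<\gamma<1/2$ and, as in \cite{in1},
\[
m\in{\bf N}_+,\qquad \frac13+\frac1{4m}<\al<\frac12,\qquad 4m-8m\al>2.
\]
Let $\cX$ denote any one of these spaces. For $w\in\cW$, let $w(k)$ be its polygonal approximation with mesh $2^{-k}$. We put $W=S_2(w)=\lim_kS_2(w(k))$ whenever the limit exists in $\cX$, and $\ve W=(\ve W^1,\ve^2W^2)$. Finally, define $I:\cX\to[0,\infty]$ by
\[
I(X)=\begin{cases}\|h\|_\cH^2/2&\text{if $X=S_2(h)$ with $h\in\cK^{a,a'}$},\\ \infty&\text{otherwise}.\end{cases}
\]

The following is the main theorem of \cite{in1} (Theorem 2.1 there).

\begin{tm}\label{main}
Assume {\bf (H0)} and {\bf (H1)}. Then $S_2(w)$ exists for $\theta^\ve$-almost all $w$, so that $\mu^\ve=(\ve S_2)_*\theta^\ve$ is a finite Borel measure on $\cX$.

\noindent{\rm (i)} As $\ve\searrow0$, the family $\{\mu^\ve\}$ satisfies a large deviation principle with the good rate function $I$. That is, for every Borel set $A\subset\cX$,
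\[
-\inf_{A^\circ}I\le\liminf_{\ve\searrow0}\ve^2\log\mu^\ve(A)\le\limsup_{\ve\searrow0}\ve^2\log\mu^\ve(A)\le-\inf_{\bar A}I.
\]
{\rm (ii)} If {\bf (H2)} also holds, the probability measures $\hat\mu^\ve=\mu^\ve/p^\ve_1(a,a')$ satisfy a large deviation principle with the good rate function $\hat I=I-\min I$.
\end{tm}

Its consequence for bridges, Theorem 2.2 of \cite{in1}, reads as follows. Let $C^\al_{a,a'}$ be the space of $\al$-H\"older paths from $a$ to $a'$ with the H\"older distance.

\begin{tm}\label{bridge}
Let $1/3<\al<1/2$. Assume {\bf (H0)}--{\bf (H2)}, and suppose that $\{V_1,\dots,V_d;V_0(\ve,\cdot)\}$ satisfies H\"ormander's condition everywhere for each $\ve\in(0,1]$. Then the pinned diffusion measures ${\mathbb Q}^\ve_{a,a'}$ of \eqref{sde} satisfy a large deviation principle on $C^\al_{a,a'}$ with the good rate function
\[
J(y)=\inf\bigl\{\|h\|^2_\cH/2\mid h\in\cK^{a,a'},\ \phi^0(h)=y\bigr\}-\min I.
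\]
\end{tm}

We now turn to earlier work. A result of this type was announced without proof by Takanobu and Watanabe \cite{tw}. The proof in \cite{in1} has three parts.
\begin{itemize}
\item The lift is constructed quasi-surely by capacity estimates in Besov norms, following earlier work such as \cite{ai}.
\item The lower estimate uses the uniform non-degeneracy and the asymptotic expansion of the shifted SDE, a Gaussian tail bound for capacities, and a topological argument showing that $\cK^{a,a'}\cap\cW^*$ is dense in $\cK^{a,a'}$.
\item The upper estimate uses repeated integration by parts for Watanabe distributions, followed by a separate proof of exponential tightness.
\end{itemize}
The later extensions to hypoelliptic, sub-Riemannian and fractional settings \cite{in2,in3,in4} also rest on quasi-sure analysis. Large deviations for capacities \cite{gr,bgq} offer another route to the upper estimate, as noted in \cite{bai}. Hsu \cite{hsu} and Bailleul \cite{bai} treated bridges on manifolds by heat kernel estimates. They assume ellipticity or a bracket condition everywhere, and their results concern the law of the path rather than the lift of the noise.

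Our proof uses none of the tools in the three items above, and no heat kernel estimate. On the other hand, it depends on {\bf (H1)}, so it does not reprove the hypoelliptic results of \cite{bai,in2,in3}.

Combining finite-dimensional Cameron-Martin translations with the inverse function theorem is a classical device. It underlies Bismut's splitting of the Wiener space \cite{bi}, the stratification method \cite{dls}, and the positivity theorems for densities in \cite{bl,aks,hm}. A recent version for minorization estimates, under the name Cameron-Martin averaging, is in \cite[Appendix A.2]{ch}. Enlarging a set in Cameron-Martin directions is familiar from Gaussian isoperimetry \cite{le}. What we add is the global bound of Proposition \ref{key}, obtained by adapting the time $\tau$ to the size of the rough path, and the observation that this device suffices for the whole of Theorem \ref{main}.

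\section{Preliminaries from rough path theory}

Fix $\gamma\in(1/3,1/2)$. We work on the Polish space $\Omega=G\Omega^H_\gamma(\R^d)$ and set
\[
N(X)=1+\|X^1\|_\gamma+\|X^2\|_{2\gamma}^{1/2}.
\]
We quote four standard facts, none of which involves conditioning.

\medskip\noindent
{\bf (R1) Translation} \cite[Section 9.4]{fv}. There is a continuous map $\cH\times\Omega\ni(h,X)\mapsto T_hX\in\Omega$ with $T_hS_2(k)=S_2(k+h)$ for $k\in\cH$. It satisfies $T_h^{-1}=T_{-h}$ and $N(T_hX)\le C(N(X)+\|h\|_\cH)$. (The cross integrals in $(T_hX)^2_{s,t}$ are bounded by a multiple of $\|X^1\|_\gamma\|h\|_\cH(t-s)^{\gamma+1/2}$.)

\medskip\noindent
{\bf (R2) Flows} \cite[Section 11.2]{fv}, \cite[Chapter 8]{fh}. A rough differential equation with $C_b^\infty$ coefficients, driven by $X\in\Omega$ and time, generates a flow of diffeomorphisms. For fixed times, the flow map, its inverse and their spatial derivatives are jointly continuous in $X$ and the space variable. The solution path is jointly continuous in $\gamma$-H\"older norm. For $X=S_2(h)$ the equation is an ODE, so identities between flows of ODEs extend to $\Omega$ by continuity. A smooth parameter ranging over a compact box can be adjoined as a constant state variable, so the same statements cover dependence on parameters.

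\medskip\noindent
{\bf (R3) Brownian rough path} \cite[Chapters 3 and 9]{fh}. The limit $W=S_2(w)$ exists in $\Omega$ for $\PP$-almost all $w$, and $N(W)$ has moments of all orders. An equation as in (R2) driven by $\ve W$ almost surely yields the solution of the corresponding Stratonovich SDE.

\medskip\noindent
{\bf (R4) Schilder's theorem} \cite{lqz,fv1}. The laws $\PP_\ve$ of $\ve W$ satisfy a large deviation principle on $\Omega$. The good rate function $I_{Sch}$ equals $\|h\|_\cH^2/2$ at $S_2(h)$, $h\in\cH$, and $\infty$ elsewhere.

\medskip
For $\ve\in[0,1]$, let $\Psi_{s,t}=\Psi^\ve_{s,t}(X)$ be the flow of $dy=\sigma(y)\,dX+b(\ve,y)\,dt$, and put $F_\ve(X)=\Psi^\ve_{0,1}(X)(a)$. Then $F$ is continuous in $(\ve,X)$, $y^\ve_1=F_\ve(\ve W)$ almost surely, and $\phi^0(h)_1=F_0(S_2(h))$. So $I$ equals $I_{Sch}$ on the closed set $\{F_0=a'\}$ and $\infty$ off it. In particular, $I$ is good on $\Omega$.

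For $X\in\Omega$ write $x_t=X^1_{0,t}$, and define the Borel set
\[
\Omega_0=\{X\in\Omega\mid S_2(x(k))\to X\text{ as }k\to\infty\}.
\]
By (R3), $\PP_\ve(\Omega_0)=1$. If $X\in\Omega_0$ and $h\in\cH$, then $h(k)\to h$ in $\cH$, and (R1) gives $S_2((x+h)(k))=T_{h(k)}S_2(x(k))\to T_hX$. Hence
\begin{equation}\label{inv}
T_h\Omega_0\subset\Omega_0,\qquad\text{and}\qquad S_2(w+h)=T_hS_2(w)\ \text{ whenever $S_2(w)$ exists}.
\end{equation}

\section{Averaging over translations on an initial interval}

By {\bf (H1)} there is a $d\times n$ matrix $Q$ with $\sigma(a)Q={\rm Id}_n$. For $\tau\in[0,1]$ and $|z|\le1$, let $T_{\tau,z}$ be the translation by
\[
e_{\tau,z}(t)=(t\wedge\tau)\,Qz.
\]
By (R1), $T_{\tau,z}X$ is continuous in $(\tau,z,X)$, and there is $c_0\ge1$ such that
\begin{equation}\label{c0}
c_0^{-1}N(X)\le N(T_{\tau,z}X)\le c_0N(X).
\end{equation}
Apply the Cameron-Martin formula to the shift $e_{\tau,z}/\ve$, use \eqref{inv}, and average over $z\in B_r$. For Borel $A\subset\Omega$ and $\ve,\tau,r\in(0,1]$, this gives
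\begin{equation}\label{cm}
\PP_\ve(A)=\frac1{\vol(B_r)}\int_\Omega\int_{B_r}1_A(T_{\tau,z}X)\,e^{-\Lambda/\ve^2}\,dz\,\PP_\ve(dX),
\end{equation}
where $\Lambda=Qz\cdot X^1_{0,\tau}+\tau|Qz|^2/2$. The inner integral will be estimated by the following deterministic lemma.

\begin{lm}\label{cv}
There is $\kappa\in(0,1]$ with the following property. Let $\ve\in[0,1]$, $\tau,r\in(0,1]$ and $X\in\Omega$ satisfy $\tau^\gamma N(X)\le\kappa$. For a Borel set $E\subset\R^n$, put $Z=\{z\in B_r\mid F_\ve(T_{\tau,z}X)\in E\}$. Then
\[
(2\tau)^{-n}\vol\Bigl(\Psi_{\tau,1}^{-1}(E)\cap B\bigl(\Psi_{0,\tau}(a),\tfrac{\tau r}2\bigr)\Bigr)
\le\vol(Z)\le(2/\tau)^n\vol\bigl(\Psi_{\tau,1}^{-1}(E)\bigr).
\]
\end{lm}

\begin{proof}
Put $g(z)=\Psi^\ve_{0,\tau}(T_{\tau,z}X)(a)$. Since $e_{\tau,z}$ is constant on $[\tau,1]$, we have $F_\ve(T_{\tau,z}X)=\Psi_{\tau,1}(g(z))$. Thus $Z=B_r\cap g^{-1}(\Psi_{\tau,1}^{-1}(E))$.

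For $Y\in\Omega$, $u\in[-1,1]^n$ and $s,\ve\in[0,1]$, let $G(Y,u,s,\ve)$ be the value at time $1$ of the solution of
\[
d\xi=\sigma(\xi)\,dY+\{\sigma(\xi)Qu+s\,b(\ve,\xi)\}\,dt,\qquad\xi_0=a.
\]
By (R2), $\nabla_uG$ is continuous. For every $\ve$ we have $\nabla_uG(0,0,0,\ve)=\sigma(a)Q={\rm Id}_n$. As $\ve$ ranges over a compact set, there is $\kappa\in(0,1]$ such that, in operator norm, $|\nabla_uG-{\rm Id}_n|\le1/2$ whenever $\|Y^1\|_\gamma$, $\|Y^2\|_{2\gamma}^{1/2}$, $|u|$ and $s$ are all at most $\kappa$.

Rescaling time gives $g(z)=G(Y,\tau z,\tau,\ve)$ with $Y_{t,t'}=X_{\tau t,\tau t'}$. For $|z|<1$, the four quantities just listed are at most $\tau^\gamma N(X)\le\kappa$. Therefore
\[
|\nabla g-\tau\,{\rm Id}_n|\le\tau/2\qquad\text{on }B_1.
\]
It follows that $g$ is injective on $B_1$ and that $(\tau/2)^n\le|\det\nabla g|\le(2\tau)^n$. Moreover $g(B_r)\supset B(g(0),\tau r/2)$. Indeed, for $x$ in the latter ball, $z\mapsto z+(x-g(z))/\tau$ is a contraction of the closed ball with center $0$ and radius $2|x-g(0)|/\tau<r$. Both inequalities now follow from the change of variables formula.
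\end{proof}

The volume on the right hand side is controlled by a standard moment bound for stochastic flows.

\begin{lm}\label{volume}
For each $q\ge1$ there is a constant $C_q$ such that, for all $\ve,\tau\in(0,1]$ and all Borel sets $E\subset\R^n$,
\[
\bigl\|\vol\bigl(\Psi_{\tau,1}^{-1}(E)\bigr)\bigr\|_{L^q(\PP_\ve)}\le C_q\vol(E).
\]
\end{lm}

\begin{proof}
Fix $x\in\R^n$. The process $\hat w_t=w_{1-t}-w_1$ is a Brownian motion. Let $\xi$ solve $d\xi=\sigma(\xi)\circ\ve\,d\hat w-b(\ve,\xi)\,dt$ with $\xi_0=x$. For the flow driven by $\ve W$, almost surely,
\[
\log\det\nabla\Psi_{\tau,1}^{-1}(x)=\ve\sum_{i=1}^d\int_0^{1-\tau}{\rm div}\,V_i(\xi_t)\circ d\hat w^i_t-\int_0^{1-\tau}{\rm div}\,b(\ve,\xi_t)\,dt.
\]
Indeed, with $w(k)$ in place of $w$ this is Liouville's formula for the time-reversed ODE, and (R2), (R3) allow us to let $k\to\infty$. In It\^o form, the right hand side is a bounded term plus a martingale with bounded quadratic variation, with bounds independent of $x,\tau,\ve$. Hence $\|\det\nabla\Psi_{\tau,1}^{-1}(x)\|_{L^q}\le C_q$. Integrate over $x\in E$ and use Minkowski's inequality.
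\end{proof}

For a closed set $D\subset\Omega$, define its enlargement
\[
D_\ve=\{T_{\tau,z}X\mid X\in D,\ 0\le\tau\le1,\ |z|\le\ve\}.
\]
Since $(\tau,z)$ ranges over a compact set and $T_{\tau,z}^{-1}=T_{\tau,-z}$, the set $D_\ve$ is closed. It is compact if $D$ is compact. The next inequality takes the place of all the capacity estimates in \cite{in1}.

\begin{pr}\label{key}
For each $p>1$ there is a constant $C_p$ such that, for all $\ve\in(0,1]$, closed $D\subset\Omega$ and Borel $E\subset\R^n$,
\[
\PP_\ve\bigl(X\notin D_\ve,\ F_\ve(X)\in E\bigr)\le C_p\,\ve^{-n}\vol(E)\,\PP_\ve(D^c)^{1/p}.
\]
\end{pr}

\begin{proof}
Split the event on the left into the pieces $A_j$, $j\ge1$, on which $j\le N(X)<j+1$. Apply \eqref{cm} to $A_j$ with $r=\ve$ and $\tau=\tau_j$, where $\tau_j^\gamma=\kappa/(c_0(j+1))$.

Suppose that $T_{\tau_j,z}X\in A_j$ for some $z\in B_\ve$. Then $X\notin D$, and \eqref{c0} gives $j/c_0\le N(X)\le c_0(j+1)$. In particular, Lemma \ref{cv} applies to $X$. For $X=\ve W$ and $|z|<\ve$ we also have $N(X)\le N(W)$ and $-\Lambda/\ve^2\le|Q||w_{\tau_j}|$. Therefore
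\[
\PP_\ve(A_j)\le\frac{(2/\tau_j)^n}{\vol(B_\ve)}\,
\EE\Bigl[1_{\{\ve W\notin D\}}\,1_{\{N(W)\ge j/c_0\}}\,e^{|Q||w_{\tau_j}|}\vol\bigl(\Psi_{\tau_j,1}^{-1}(E)\bigr)\Bigr].
\]
Define $q$ by $1/p+3/q=1$. H\"older's inequality and Lemma \ref{volume} yield
\[
\PP_\ve(A_j)\le C\,\ve^{-n}\vol(E)\,\PP_\ve(D^c)^{1/p}\cdot j^{n/\gamma}\,\PP\bigl(N(W)\ge j/c_0\bigr)^{1/q},
\]
where $C$ does not depend on $j,\ve,D,E$. This is summable in $j$, because $N(W)$ has moments of all orders.
\end{proof}

\section{The lift of the pinned measure}

In this section $\ve\in(0,1]$ is fixed. For $\rho>0$, define a measure on $\Omega$ by
\[
\mu^\ve_\rho(A)=\frac{\PP_\ve\bigl(X\in A,\ |F_\ve(X)-a'|<\rho\bigr)}{\vol(B_\rho)}.
\]

\begin{pr}\label{lift}
The limit $S_2(w)$ exists in $\Omega$ for $\theta^\ve$-almost all $w$, and $\mu^\ve_\rho$ converges weakly to $\mu^\ve=(\ve S_2)_*\theta^\ve$ as $\rho\searrow0$. Moreover, $\mu^\ve$ is carried by $\{F_\ve=a'\}$, and for every closed $D\subset\Omega$ and $p>1$,
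\begin{equation}\label{bound}
\mu^\ve(\Omega\setminus D_\ve)\le C_p\,\ve^{-n}\,\PP_\ve(D^c)^{1/p}.
\end{equation}
\end{pr}

\begin{proof}
By Proposition \ref{key}, every $\mu^\ve_\rho$ satisfies \eqref{bound}. Taking $D=\emptyset$ bounds the total masses. By inner regularity, there are compact sets $D\subset\Omega_0$ with $\PP_\ve(D^c)$ arbitrarily small. For these, $D_\ve$ is compact, and $D_\ve\subset\Omega_0$ by \eqref{inv}. Hence $\{\mu^\ve_\rho\}_\rho$ is tight.

Let $\nu$ be any weak limit point as $\rho\searrow0$. Since $\Omega\setminus D_\ve$ is open, $\nu$ satisfies \eqref{bound} for every closed $D$. The compact sets just chosen then show that $\nu$ is carried by $\Omega_0$. It is also carried by $\{F_\ve=a'\}$, because the open set $\{|F_\ve-a'|>\delta\}$ is $\mu^\ve_\rho$-null for $\rho<\delta$.

The map $\pi:\Omega\to\cW$, $\pi(X)_t=X^1_{0,t}/\ve$, is continuous. By \eqref{theta}, the measures $\pi_*\nu$ and $\theta^\ve$ agree on smooth cylindrical functions, so they are equal. For $X\in\Omega_0$, the limit $S_2(\pi(X))$ exists and $X=\ve S_2(\pi(X))$. Thus $S_2$ is defined $\theta^\ve$-almost everywhere and $\nu=(\ve S_2)_*\theta^\ve$. In particular the limit point is unique, which proves the convergence.
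\end{proof}

\section{Proofs of large deviations}

Everything reduces to Theorem \ref{main} (i) for $\cX=\Omega$, which we prove in the two subsections below. We first explain the reduction.

Given $(\al,m)$, take $\gamma\in(\al,1/2)$. Since $(t-s)^{4m(\gamma-\al)-1}$ is integrable, $\Omega$ embeds continuously in $G\Omega^B_{\al,4m}(\R^d)$. By Proposition \ref{lift}, the lift therefore exists $\theta^\ve$-almost everywhere in the Besov topology too, with the same value. The contraction principle then gives (i) in the Besov case.

Applying (i) to the whole space shows that $\ve^2\log p^\ve_1(a,a')\to-\min I$, which is finite by {\bf (H0)}. This gives (ii).

\begin{proof}[Proof of Theorem \ref{bridge}]
Take $\gamma=\al$ and write $y_t=\Psi^\ve_{0,t}(X)(a)$. Under H\"ormander's condition the transition density $p^\ve_t(x,x')$ exists and is continuous in $(x,x')$. Let $0=t_0<\dots<t_{l+1}=1$, and let $f$ be continuous with compact support. By Proposition \ref{lift} and the Markov property,
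\begin{align*}
\int f(y_{t_1},\dots,y_{t_l})\,d\mu^\ve
&=\lim_{\rho\searrow0}\int f(y_{t_1},\dots,y_{t_l})\,d\mu^\ve_\rho\\
&=\int f(a_1,\dots,a_l)\prod_{j=1}^{l+1}p^\ve_{t_j-t_{j-1}}(a_{j-1},a_j)\,da_1\cdots da_l,
\end{align*}
where $a_0=a$ and $a_{l+1}=a'$. So the law of $y$ under $\hat\mu^\ve$ is ${\mathbb Q}^\ve_{a,a'}$.

The measures $\delta_\ve\otimes\hat\mu^\ve$ are carried by the closed set $\{(s,X)\mid F_s(X)=a'\}$ of $[0,1]\times\Omega$. By Theorem \ref{main} (ii), they satisfy a large deviation principle on it, with good rate function equal to $\hat I(X)$ for $s=0$ and $\infty$ for $s>0$. By (R2), the solution map from this set to $C^\al_{a,a'}$ is continuous. The contraction principle completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main} (i): Lower estimate}

Let $h\in\cK^{a,a'}$, and let $A$ be a closed neighborhood of $H=S_2(h)$. Every neighborhood of $H$ contains a closed one, so it suffices to prove
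\begin{equation}\label{low}
\liminf_{\ve\searrow0}\ve^2\log\mu^\ve(A)\ge-\|h\|_\cH^2/2.
\end{equation}
Fix $\tau>0$ with $\tau^\gamma(N(H)+1)\le\kappa$. Let $r\in(0,1]$ be so small that $T_{\tau,z}H\in A^\circ$ for $|z|\le r$.

Since $F_0(H)=a'$, we have $\Psi_{\tau,1}^{-1}(x)=\Psi_{0,\tau}(a)$ at $(\ve,X,x)=(0,H,a')$. By (R1) and (R2), there are an open set $U\ni H$ and constants $\delta,c>0$ such that
\begin{gather*}
N(X)\le N(H)+1,\qquad T_{\tau,z}X\in A,\\
|\Psi_{\tau,1}^{-1}(x)-\Psi_{0,\tau}(a)|<\tau r/2,\qquad|\det\nabla\Psi_{\tau,1}^{-1}(x)|\ge c
\end{gather*}
for all $X\in U$, $\ve<\delta$, $|z|\le r$ and $|x-a'|<\delta$. For such $X$ and $\ve$, and for $\rho<\delta$, Lemma \ref{cv} with $E=B(a',\rho)$ gives
\[
\vol\bigl\{z\in B_r\bigm||F_\ve(T_{\tau,z}X)-a'|<\rho\bigr\}\ge c\,(2\tau)^{-n}\vol(B_\rho).
\]
On $U\times B_r$ we also have $\Lambda\le Cr$, where $C=|Q|(N(H)+1)+|Q|^2$ does not depend on $r$. Apply \eqref{cm} to $A\cap\{|F_\ve-a'|<\rho\}$ and restrict the outer integral to $U$. We obtain
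\[
\mu^\ve_\rho(A)\ge\frac{c\,(2\tau)^{-n}}{\vol(B_r)}\,e^{-Cr/\ve^2}\,\PP_\ve(U).
\]
Since $A$ is closed, Proposition \ref{lift} shows that $\mu^\ve(A)$ satisfies the same inequality. By (R4), the left hand side of \eqref{low} is therefore at least $-\|h\|_\cH^2/2-Cr$. Letting $r\searrow0$ proves \eqref{low}.

\subsection{Proof of Theorem \ref{main} (i): Upper estimate}

Let $A\subset\Omega$ be closed, and let $L<\inf_AI$ be a real number. The compact set $K=\{I_{Sch}\le L\}$ does not meet $A\cap\{F_0=a'\}$. In other words, the closed set
\[
\bigl\{(X,\tau,z,\ve)\bigm|T_{\tau,z}X\in A,\ F_\ve(T_{\tau,z}X)=a'\bigr\}
\]
does not meet the compact set $K\times[0,1]\times\{0\}\times\{0\}$. Hence there is $\delta>0$ such that $D=\{X\mid{\rm dist}(X,K)\le\delta\}$ satisfies
\[
D_\ve\cap A\cap\{F_\ve=a'\}=\emptyset\qquad\text{for all }\ve\le\delta.
\]
(If $K$ is empty, so is $D$.) For these $\ve$ and any $p>1$, Proposition \ref{lift} gives
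\[
\mu^\ve(A)=\mu^\ve\bigl(A\cap\{F_\ve=a'\}\bigr)\le\mu^\ve(\Omega\setminus D_\ve)\le C_p\,\ve^{-n}\,\PP_\ve(D^c)^{1/p}.
\]
On the closure of $D^c$ we have $I_{Sch}>L$. So (R4) yields
\[
\limsup_{\ve\searrow0}\ve^2\log\mu^\ve(A)\le-L/p.
\]
Let $p\searrow1$ and then $L\nearrow\inf_AI$. This proves the upper estimate, and with it Theorem \ref{main}. \qed

\end{document}
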